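# Waves on a rotating cosmic string: short proofs via the universal cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgan and Wunsch proved a propagation of singularities theorem for the wave equation on a rotating cosmic string spacetime, and deduced that microlocally forward solutions exist on compact sets. We give short proofs of both theorems, at all Sobolev orders and up to the string. On the universal cover the ordinary energy estimate holds. Propagation follows by combining it with a cutoff in conserved quantities, and existence follows by the method of images. We also remove the finite-dimensional obstruction to solvability that remained for general smooth perturbations.

## 1. Introduction

Fix a real number $A\neq0$. Let $X=\mathbb R_t\times[0,\infty)_r\times(\mathbb R/2\pi\mathbb Z)_\varphi$ and $X^\circ=\{r>0\}$. The rotating cosmic string metric [DJH]
$$-(dt-A\,d\varphi)^2+dr^2+r^2d\varphi^2$$
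is singular at $r=0$ and has closed timelike curves. We study $P=\Box+\Upsilon$, where
$$\Box=-\partial_t^2+r^{-2}(r\partial_r)^2+r^{-2}(A\partial_t+\partial_\varphi)^2,\qquad 
\Upsilon=f_1\partial_t+f_2\partial_\varphi+f_3\,r\partial_r+f_4 .$$
The $f_j$ are smooth complex functions on $X$, bounded with all derivatives. Equations are understood in the sense of distributions on $r>0$. For compact $K\subset X$, the interior $K^\circ$ is taken in $X$, so it may meet $r=0$.

### Previous results

Morgan and Wunsch [MW] proved the following two theorems.

* **Propagation** (Theorem 1.1 there, in full form in §8). Regularity along the rays entering a helical fiber of $\{r=0\}$, uniformly in $t$, implies the same regularity at the fiber and along the rays leaving it.
* **Existence** (Theorem 1.2 there, in full form in §9). Let $f\in H_b^m$ be supported in $K^\circ$ and orthogonal to a certain finite-dimensional space $N$. Then $Pu=f$ has a microlocally forward solution $u\in H_b^{m+1}(K^\circ)$, unique modulo singularities leaving the string. The orthogonality condition can be dropped if $\Upsilon$ is analytic or commutes with $\partial_t$ and $\partial_\varphi$.

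They had earlier treated single angular modes [MW0]. Bachelot [B] studied nonsingular backgrounds with closed timelike curves.

To my knowledge, the proofs in [MW] are the only ones available. Their propagation proof follows [MVW]. It uses microlocal estimates for the Dirichlet form, then a positive commutator argument with singular error terms. Their existence proof adds a complex absorbing potential, a Mellin transform estimate, a duality argument, and Holmgren's theorem or separation of variables.

### What is new

Theorems 1 and 2 below contain both results, and their proofs use none of those steps. They rest on three observations.

1. On the universal cover, $y=t-A\varphi$ is a global time function with a positive energy. The helical fibers are the lines $r=0$, $y=\mathrm{const}$.
2. The time at which a ray is closest to the string is a smooth symbol up to $r=0$. A cutoff $Q$ in this quantity satisfies $PQ=(r^{-2}Qr^2)P$ up to a *nonsingular* error of the same order as $Q$. The energy estimate for $Qu$ then gives propagation.
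3. The retarded solution on the cover, truncated at a late time and summed over deck transformations, is a forward parametrix.

A short Carleman estimate shows in addition that **no orthogonality condition is needed for any smooth $\Upsilon$**. We also bound the set of fibers from which singularities can emerge. The uniqueness clause requires enlarging $K$, as is done in the proof in [MW]. Section 5 shows that this cannot be avoided.

### Credit and tools

The infinitely sheeted cone and the sum over images go back to Sommerfeld, and were applied to cosmic strings by Dowker; see [F]. The coordinate $y$ is used locally in [MW, §2]. Commuting with a flow-invariant cutoff is a classical way to prove interior propagation; see [N]. The scaling vector field is used on cones in [MeW]. Truncating a nontrapping propagator in time is Vainberg's idea [V]. The Carleman weight $r^2$ is classical.

Besides basic functional analysis, we use two textbook tools.

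* The symbol calculus, Sobolev boundedness and microlocal elliptic parametrices for pseudodifferential operators on $\mathbb R^3$ [H, §18.1].
* Hörmander's theorem [H, Theorem 26.1.1], in $r>0$ only: $\mathrm{WF}(u)\setminus \mathrm{WF}(Pu)$ lies in the characteristic set and is invariant under the bicharacteristic flow in the complement of $\mathrm{WF}(Pu)$.

No result of [MW] is used.

## 2. Definitions and statements

### 2.1 The cover and the function spaces

Let $Y=\mathbb R_y\times[0,\infty)_r\times\mathbb R_\theta$, with covering map $\Pi(y,r,\theta)=(y+A\theta,\,r,\,\theta\bmod 2\pi)$. Then $\partial_y=\partial_t$, $\partial_\theta=A\partial_t+\partial_\varphi$, and
$$\Box=-\partial_y^2+\Delta,\qquad \Delta=r^{-2}(\partial_x^2+\partial_\theta^2),\qquad x=\log r .$$
The perturbation $\Upsilon$ is a combination of $1,\partial_x,\partial_y,\partial_\theta$, with coefficients bounded with all derivatives in $(y,r,\theta)$.

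Let $\|\cdot\|$ be the norm of $L^2=L^2(r\,dr\,dy\,d\theta)$, and set
$$\|u\|_{H_b^s}=\|ru\|_{H^s(\mathbb R^3_{x,y,\theta})},\qquad 
\|u\|_{\mathcal H}^2=\int e(u)\,r\,dr\,dy\,d\theta,$$
$$e(u)=|u|^2+|\partial_yu|^2+|\partial_ru|^2+|r^{-1}\partial_\theta u|^2 .$$
The space $\mathcal H$ is the completion of $C_c^\infty(\{r>0\})$, and $\mathcal H^*$ is its dual under the $L^2$ pairing.

A *cutoff* is a function $\psi\in C_c^\infty(\mathbb R_y\times[0,\infty)_r)$. From now on **membership in these spaces is local in $(y,r)$ and global in $\theta$**: it is required only after multiplication by an arbitrary cutoff. Comparing norms and dualizing gives
$$rH_b^1\subset\mathcal H\subset H_b^1,\qquad H_b^{-1}\subset\mathcal H^*\subset r^{-1}H_b^{-1}. \tag{1}$$

We identify distributions on $X$ with their lifts. A strip of width $2\pi|A|$ in $y$ is a fundamental domain. So for bounded $r$ we recover the spaces of [MW], which are global in $t$.

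### 2.2 Wavefront sets

Let $\zeta=(\xi,\tau,\nu)$ be dual to $(x,y,\theta)$, and let $D=-i\partial$. Write $b\in S^k$ if
$$|\partial_{r,y,\theta}^\alpha\partial_\zeta^\beta b|\le C_{\alpha\beta}\langle\zeta\rangle^{k-|\beta|}$$
for $(y,r)$ in bounded sets, uniformly in $\theta$. Let $\Psi^k$ consist of the ordinary pseudodifferential operators $b(e^x,y,\theta,D)$, $b\in S^k$, whose kernels are supported where $|x-x'|+|y-y'|$ is bounded.

For any $b\in S^k$, define $\mathrm{Op}(b)\in\Psi^k$ by multiplying the kernel by a fixed $C_c^\infty$ function of $(x-x',y-y')$ equal to $1$ near $0$. This changes the symbol by an element of $S^{-\infty}$. The operators with $\theta$-independent symbols are called *invariant* and form $\Psi^k_{\rm inv}$.

The usual calculus applies. It preserves smoothness in $r$, because $r'=re^{x'-x}$ with $x'-x$ bounded, so $r$ enters the composition and adjoint formulas as a smooth parameter. If $B\in\Psi^k$ has symbol $b$, multiplying its kernel by $e^{-a(x-x')}$ shows that
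$$r^{-a}Br^a\in\Psi^k\quad\text{has symbol}\quad b-ia\,\partial_\xi b \mod S^{k-2}, \tag{2}$$
and has the same microsupport as $B$. If $B$ is invariant, then
$$r^{-1}\partial_\theta B=B'\,r^{-1}\partial_\theta,\qquad \partial_rB=B'\partial_r+B'',\qquad[\partial_y,B]\in\Psi^k_{\rm inv}, \tag{3}$$
where $B'=r^{-1}Br$ and $B''$ has symbol $\partial_rb$. Hence $\Psi^0_{\rm inv}$ preserves $\mathcal H$ and, by duality, $\mathcal H^*$.

Ellipticity and the microsupport $\mathrm{WF}'$ are understood uniformly in $\theta$. They therefore refer to points of
$$M=\{(y,r,[\zeta])\}=\mathbb R\times[0,\infty)\times\mathbb S^2 .$$

For $Z\in\{L^2,\mathcal H,\mathcal H^*\}$, let $H_Z^s$ be the span of $\Psi_{\rm inv}^{-s}Z$, and let $H_Z^{-\infty}=\bigcup_sH_Z^s$. Thus $H^s_{L^2}=H_b^s$. By (3) and its adjoints, $P$ maps $H_{\mathcal H}^{-\infty}$ into $H_{\mathcal H^*}^{-\infty}$.

For $u\in H_Z^{-\infty}$, we say $\rho\notin\mathrm{WF}_Z^su$ if $Bu\in Z$ for some $B\in\Psi^s_{\rm inv}$ elliptic at $\rho$. Let $\mathrm{WF}_Z^\infty u$ be the closure of $\bigcup_s\mathrm{WF}_Z^su$. We write $\mathrm{WF}_b^s$ for $\mathrm{WF}^s_{L^2}$, and $\mathrm{WF}$ for the ordinary wavefront set in $r>0$.

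Elliptic parametrices and a partition of unity give, as usual,
$$B\in\Psi^s_{\rm inv},\quad \mathrm{WF}'B\cap\mathrm{WF}_Z^su=\varnothing\quad\Longrightarrow\quad Bu\in Z. \tag{4}$$
In particular, $u\in H^s_Z$ exactly when $\mathrm{WF}^s_Zu$ is empty. For $Z=L^2$, invariance can be dropped both in the definition and in (4). By (1) and (2), whenever the sets are defined,
$$\mathrm{WF}_b^{s+1}u\subset\mathrm{WF}_{\mathcal H}^su,\qquad 
\mathrm{WF}_b^{s-1}(rf)\subset\mathrm{WF}^s_{\mathcal H^*}f\subset\mathrm{WF}_b^{s-1}f. \tag{5}$$

For distributions on $X$, these are the fiber-invariant b-Sobolev spaces and wavefront sets of [MW], with the variable $\theta$ suppressed. Indeed, their test operators are the uniform b-operators that commute with $\partial_\theta$. They write kernels in the variable $1-r'/r$ instead of $\log(r/r')$, which changes neither ellipticity nor microsupport. Making their operators properly supported changes them by invariant operators of order $-\infty$, which do not affect the definitions.

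### 2.3 Rays

The operator $r^2P\in\Psi^2$ has characteristic set $\Sigma=\{r^2\tau^2=\xi^2+\nu^2\}$, on which $\tau\ne0$. Where $\tau\ne0$, put
$$T=y+\xi/\tau,\qquad \ell=\nu/\tau,\qquad\sigma=\operatorname{sgn}\tau .$$
On $\Sigma\cap\{r>0\}$, Hamilton's equations for $\tau^2-r^{-2}(\xi^2+\nu^2)$ give
$$\dot y=2\tau,\qquad\dot\xi=-2\tau^2,\qquad\dot\tau=\dot\nu=0,\qquad\dot\theta=-2\nu/r^2 .$$
So $T,\ell,\sigma$ are conserved. Their joint level sets in $\Sigma\subset M$ are the *rays*
$$\gamma(y):\qquad r^2=\ell^2+(y-T)^2,\qquad[\zeta]=[\sigma(T-y,\,1,\,\ell)],\qquad y\in\mathbb R, \tag{6}$$
and $(y,T,\ell,\sigma)$ are continuous coordinates on $\Sigma$. Since $dt/dy=1-A\ell/r^2\to1$ at infinity, the "asymptotically forward" direction of [MW] is that of increasing $y$.

A ray with $\ell=0$ meets the string at $y=T$. Its halves $y<T$ and $y>T$ are the incoming and outgoing families of [MW] at the fiber $\varphi-t/A=-T/A$. Let $\mathcal F_O$ be the union of the outgoing halves, including their endpoints over $r=0$.

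We write $\Phi_+$ for the forward flowout along null bicharacteristics in $r>0$. For $W\subset M$, let $\widehat\Phi_+(W)$ be the union of the forward half-rays (6) starting in $W\cap\Sigma$. Then $\widehat\Phi_+(W)\subset W\cup\Phi_+(W\cap\Sigma)\cup\mathcal F_O$.

### 2.4 The theorems

**Theorem 1 (propagation).** *Let $u\in H_{\mathcal H}^{-\infty}$ on $X$ or on $Y$, let $f=Pu$, and let $s\in\mathbb R\cup\{\infty\}$.*

*(a) $\mathrm{WF}_{\mathcal H}^su\subset\Sigma\cup\mathrm{WF}^s_{\mathcal H^*}f$.*

*(b) A ray segment disjoint from $\mathrm{WF}_{\mathcal H^*}^{s+1}f$ is either contained in $\mathrm{WF}^s_{\mathcal H}u$ or disjoint from it.*

The theorem of [MW, §8] is the following special case. Let $U$ be a neighborhood of $\varrho\in\Sigma\cap\{r=0\}$ disjoint from $\mathrm{WF}^{s+1}_{\mathcal H^*}f$. If $\mathrm{WF}^s_{\mathcal H}u$ misses $U\cap\{\xi>0\}$, or misses $U\cap\{\xi<0\}$, then $\varrho\notin\mathrm{WF}^s_{\mathcal H}u$. This follows from (b), because $\xi$ changes sign at $\varrho$ along the ray through $\varrho$.

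**Theorem 2 (existence).** *Let $K\subset X$ be compact, let $m\in\mathbb R$, and let $f\in H_b^m$ have compact support in $K^\circ$. There is $u\in H_{\mathcal H}^m\subset H_b^{m+1}$ on $X$ such that $Pu=f$ on $K^\circ$ and the following hold.*

*(i) Over $X^\circ$,*
$$\mathrm{WF}(u)\subset\mathrm{WF}(f)\cup\Phi_+(\mathrm{WF}(f)\cap\Sigma)\cup\mathcal F_O .$$

*(ii) Up to and including $r=0$, for every $s\le\infty$,*
$$\mathrm{WF}^s_{\mathcal H}u\subset W_s\cup\widehat\Phi_+(W_s),\qquad W_s=\mathrm{WF}_{\mathcal H^*}^{s+1}f .$$

*(iii) If $u'$ also satisfies the equation and (i) on $K^\circ$, then $\mathrm{WF}(u-u')\setminus\mathcal F_O$ lies on arcs of $\Phi_+(\mathrm{WF}(f)\cap\Sigma)$ that have left $K^\circ$ and re-entered it. There are no such arcs if $K=\{|t|+2r\le C\}$, which can be arranged by enlarging $K$. In that case $\mathrm{WF}(u-u')\subset\mathcal F_O$.*

By (5), part (ii) implies the b-wavefront relation of [MW, §9], which is (i) with $\mathrm{WF}_b^\infty$ in place of $\mathrm{WF}$.

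## 3. Proof of Theorem 1

The first lemma is the ordinary energy estimate on the cover.

**Lemma 3.** *Let $w\in\mathcal H+\partial_y\mathcal H$ on $Y$ have bounded support in $(y,r)$. Suppose $Pw=g$ on $\{y<y_*\}$, where $g,\partial_yg\in\mathcal H^*$. Then $\psi w\in\mathcal H$ for every cutoff $\psi$ supported in $\{y<y_*\}$.*

Every $g\in L^2$ satisfies the hypothesis on $g$.

*Proof.* We may assume that $g$ has bounded support in $(y,r)$. Choose $y_2<y_*$ with $\operatorname{supp}\psi\subset\{y<y_2\}$, and let $a=(y_2-y)_+^k$ with $k\ge3$.

Suppose first that $w,\partial_yw\in\mathcal H$. Integration by parts in $y$ gives
$$I:=\int(-a')\,e(w)\,r\,dr\,dy\,d\theta
=-2\operatorname{Re}\langle(\Box-1)w,a\,\partial_yw\rangle
=2\operatorname{Re}\langle(\Upsilon+1)w-g,\,a\,\partial_yw\rangle .$$
On the support of $w$ we have $|(\Upsilon+1)w|^2\le Ce(w)$ and $a\le C|a'|/k$. Fix $k$ so large that the term containing $\Upsilon+1$ is at most $I/2$. Since $a^2+a'^2+a''^2\le C|a'|$ there,
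$$|\langle g,a\,\partial_yw\rangle|=|\langle\partial_yg,aw\rangle+\langle g,a'w\rangle|
\le C\big(\|g\|_{\mathcal H^*}+\|\partial_yg\|_{\mathcal H^*}\big)I^{1/2}.$$
Hence
$$\|\psi w\|_{\mathcal H}\le CI^{1/2}\le C\big(\|g\|_{\mathcal H^*}+\|\partial_yg\|_{\mathcal H^*}\big). \tag{7}$$

In general, let $J_\varepsilon$ be convolution in $y$ with a compactly supported mollifier $j_\varepsilon$. Then $J_\varepsilon w$ and $\partial_yJ_\varepsilon w$ lie in $\mathcal H$. For small $\varepsilon$,
$$PJ_\varepsilon w=J_\varepsilon g+[\Upsilon,J_\varepsilon]w\quad\text{near }\{y\le y_2\}.$$
For each coefficient $c$ of $\Upsilon$, the operators $[c,J_\varepsilon]$ and $[c,J_\varepsilon]\partial_y$ are uniformly bounded on $L^2$. This is Friedrichs' lemma: their kernels are dominated by $C(|j_\varepsilon(z)|+|zj_\varepsilon'(z)|)$, where $z=y-y'$.

Since $w,\partial_xw,\partial_yw,\partial_\theta w\in L^2+\partial_yL^2$, the term $[\Upsilon,J_\varepsilon]w$ is bounded in $L^2$. By (7), $\psi J_\varepsilon w$ is bounded in $\mathcal H$. Weak compactness gives $\psi w\in\mathcal H$. ∎

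The second lemma is the main point.

**Lemma 4.** *Let $q\in S^s$ be a function of $(y+\xi/\tau,\,\tau,\,\nu)$ supported in $|\tau|\ge1$. Put $Q=\mathrm{Op}(q)$ and $\widetilde Q=r^{-2}Qr^2$. Then*
$$PQ=\widetilde QP+\mathcal R,\qquad \mathcal R\in\Psi^s,\qquad\mathrm{WF}'\mathcal R\subset\mathrm{WF}'Q .$$

*Proof.* Since $q$ does not depend on $x$ or $\theta$, the operator $Q$ commutes with $\partial_x^2+\partial_\theta^2$. Thus $\Delta Q=\widetilde Q\Delta$ exactly, and the singular terms cancel:
$$\mathcal R=(D_y^2Q-\widetilde QD_y^2)+(\Upsilon Q-\widetilde Q\Upsilon).$$
The second bracket is in $\Psi^s$, because $Q$ and $\widetilde Q$ have the same principal symbol. By (2), the symbol of the first bracket, modulo $S^s$, is
$$(\tau^2q-2i\tau\,\partial_yq)-(q-2i\,\partial_\xi q)\tau^2=-2i\tau(\partial_yq-\tau\,\partial_\xi q)=0.$$
All four terms have microsupport in $\mathrm{WF}'Q$. ∎

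We now prove Theorem 1, working on $Y$. Assume first that $s$ is finite.

*Proof of (a).* Let $\rho\notin\Sigma\cup\mathrm{WF}^s_{\mathcal H^*}f$. By (5), $rf$ is microlocally in $H_b^{s-1}$ at $\rho$. Since $r^2P$ is elliptic at $\rho$, the function $u$ is microlocally in $H_b^{s+1}$ there. So $r\Box u=rf-r\Upsilon u$ is microlocally in $H_b^{s-1}$.

Take $B\in\Psi_{\rm inv}^{s-2}$ elliptic at $\rho$, with small microsupport. Then
$$Br^2\Box u=r\,(r^{-1}Br)(r\Box u)\in rH_b^1\subset\mathcal H .$$
The operator $Br^2\Box\in\Psi^s_{\rm inv}$ is elliptic at $\rho$, so $\rho\notin\mathrm{WF}^s_{\mathcal H}u$.

*Proof of (b).* Let $\Gamma=\gamma([y_0,y_1])$ miss $\mathrm{WF}_{\mathcal H^*}^{s+1}f$, where $\gamma$ has parameters $T_0,\ell_0,\sigma_0$. We assume $\gamma(y_0)\notin\mathrm{WF}_{\mathcal H}^su$ and show that $\Gamma$ misses $\mathrm{WF}^s_{\mathcal H}u$. The argument does not use periodicity of $\Upsilon$, so the other direction follows by the reflection $y\mapsto-y$.

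The hypotheses persist when $s$ is lowered, and the conclusion is trivial for very negative $s$. By induction we may therefore assume that $\Gamma$ misses $\mathrm{WF}_{\mathcal H}^{s-1}u$. Consider the open sets
$$U=M\setminus\big(\mathrm{WF}^{s-1}_{\mathcal H}u\cup\mathrm{WF}^{s+1}_{\mathcal H^*}f\big),\qquad U'=M\setminus\mathrm{WF}^s_{\mathcal H}u .$$
By (a), $U\setminus\Sigma\subset U'$. Choose $\delta>0$ such that
$$\gamma([y_0-2\delta,y_1+2\delta])\subset U,\qquad\gamma([y_0-2\delta,y_0])\subset U'.$$

*Choice of cutoffs.* The set $L=\{T=T_0,\ \ell=\ell_0,\ \sigma=\sigma_0\}\subset M$ is a copy of the $(y,r)$ half-plane, and $L\cap\Sigma=\gamma$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Let $\psi_0(y)$ be smooth, equal to $1$ on $[y_0-\delta,y_1+\delta]$, and supported in $[y_0-2\delta,y_1+2\delta]$. Put
$$\psi=\psi_0(y)\,\chi\Big(\frac{r^2-\ell_0^2-(y-T_0)^2}{\delta'}\Big).$$
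Because $\psi$ is a smooth function of $(y,r^2)$, the commutator $[P,\psi]$ lies in $\Psi^1$. For small $\delta'$,
$$L\cap\operatorname{supp}\psi\subset U,\qquad 
L\cap\operatorname{supp}d\psi\cap\{y\le y_1+\delta/2\}\subset U'. \tag{8}$$
The second inclusion holds because a point of that set lies either in $U\setminus\Sigma$ or on $\gamma([y_0-2\delta,y_0])$.

Let $\chi_+$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$q=\chi_+(\sigma_0\tau)\,|\tau|^s\,\chi\Big(\frac{T-T_0}{\varepsilon}\Big)\chi\Big(\frac{\ell-\ell_0}{\varepsilon}\Big),\qquad Q=\mathrm{Op}(q).$$
For bounded $y$ we have $|\xi|+|\nu|\le C|\tau|$ on $\operatorname{supp}q$, so $q\in S^s$. By compactness, (8) remains true with $\mathrm{WF}'Q$ in place of $L$ when $\varepsilon$ is small.

*The energy estimate.* Let $w=\psi Qu$. We can write $\psi Q=D_yQ_1+Q_2$ with $Q_1=\psi\,\mathrm{Op}(q/\tau)$. Both $Q_1$ and $Q_2$ lie in $\Psi^{s-1}_{\rm inv}$ and have microsupport in $U$. So $w\in\mathcal H+\partial_y\mathcal H$ by (4).

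By Lemma 4,
$$Pw=\psi\widetilde Qf+\psi\mathcal Ru+[P,\psi]Qu .$$
We apply (4), (5) and (8) to each term.

* The first term and its $y$-derivative lie in $\mathcal H^*$, since $U$ misses $\mathrm{WF}_{\mathcal H^*}^{s+1}f$.
* The second lies in $L^2$, since $U$ misses $\mathrm{WF}_b^su$.
* The third agrees on $\{y<y_1+\delta/4\}$ with an $L^2$ function, since $U'$ misses $\mathrm{WF}_b^{s+1}u$.

Lemma 3 gives $\psi_1\psi Qu\in\mathcal H$ for a cutoff $\psi_1$ equal to $1$ along $\Gamma$. The operator $\psi_1\psi Q\in\Psi_{\rm inv}^s$ is elliptic on $\Gamma$, which proves (b).

*The case $s=\infty$.* Part (a) follows by taking closures. For (b), apply the finite-order result to all rays with parameters near those of $\gamma$, and apply (a) off $\Sigma$. This gives one neighborhood of $\Gamma$ that misses $\mathrm{WF}^s_{\mathcal H}u$ for every finite $s$. ∎

## 4. Proof of existence

The equation is required only on $K^\circ$, so we may assume that $\Upsilon$ vanishes for large $r$.

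### 4.1 Retarded solutions on the cover

**Lemma 5.** *Let $g\in H_b^{-\infty}$ on $Y$ have bounded support in $(y,r)$. There is $v\in H_{\mathcal H}^{-\infty}$ with $Pv=g$ and $v=0$ for $y\ll0$. For $g\in L^2$ with $(y,r)$-support in a fixed bounded set, we can take $v$ linear in $g$, with $\|\psi v\|_{\mathcal H}\le C_\psi\|g\|$ for every cutoff $\psi$.*

*Proof.* Let $\mathsf L$ be the Hilbert space $L^2(r\,dr\,d\theta)$. Let $\mathsf V$ be the form domain of the Friedrichs extension of $1-\Delta$ from $C_c^\infty(\{r>0\})$. The equation reads
$$\partial_y^2v+(1-\Delta)v=(1+\Upsilon)v-g .$$
By the spectral theorem, the left side defines a unitary group on $\mathsf V\times\mathsf L$. The map $(v,\partial_yv)\mapsto(1+\Upsilon)v$ is bounded from $\mathsf V\times\mathsf L$ to $\mathsf L$, and depends continuously on $y$.

Among functions vanishing for $y\ll0$, let $\mathcal L_0$ consist of those in $L^2_{\rm loc}(\mathbb R;\mathsf L)$. Let $\mathcal E_0\subset\mathcal H$ consist of those with $(v,\partial_yv)\in C(\mathbb R;\mathsf V\times\mathsf L)$. Duhamel's formula and Picard iteration give $\mathcal L_0\subset P\mathcal E_0$, with the asserted linearity and bound.

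For rougher data, use the vector fields $\partial_y$, $\partial_\theta$ and $y\partial_y+r\partial_r$. Let $\mathcal L_k$ and $\mathcal E_k$ be spanned by the results of applying at most $k$ of them to $\mathcal L_0$ and $\mathcal E_0$. Since $\Box$ is homogeneous of degree $-2$ in $(y,r)$, each of these fields $V$ satisfies
$$[P,V]=c_VP+\Upsilon_V,\qquad c_V\in\{0,2\}.$$
Here $\Upsilon_V$ has the same form as $\Upsilon$, with bounds local in $y$, and vanishes for large $r$. Operators of this form map $\mathcal E_0$ to $\mathcal L_0$, and their commutators with the three fields have the same form. So they map $\mathcal E_k$ to $\mathcal L_k$.

If $Pv=g$ with $g\in\mathcal L_k$ and $v\in\mathcal E_k$, then
$$P(Vv)-Vg=c_Vg+\Upsilon_Vv\in\mathcal L_k .$$
By induction, $\mathcal L_k\subset P\mathcal E_k$ for all $k$. Also $\mathcal E_k\subset H_{\mathcal H}^{-k}$.

Finally, the given $g$ is a finite sum of derivatives $\partial_{x,y,\theta}^\alpha g_\alpha$ with $g_\alpha\in\mathcal L_0$. Since $\partial_x=(y\partial_y+r\partial_r)-y\partial_y$, and multiplication by $y$ preserves $\mathcal L_k$, it lies in some $\mathcal L_k$. ∎

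### 4.2 Unique continuation

In this subsection and the next, $L^2(X)$ is the Hilbert space $L^2(X;r\,dr\,dt\,d\varphi)$.

**Lemma 6.** *If $v\in L^2(X)$ has compact support and $P^*v=0$ on $X^\circ$, then $v=0$.*

*Proof.* The adjoint $P^*=\Box+\Upsilon^*$ has the same form as $P$. By (6), every null bicharacteristic in $X^\circ$ tends to $r=\infty$ in at least one direction. So $v$ is smooth on $X^\circ$ by Hörmander's theorem.

For $\lambda\ge1$, write
$$\Box_\lambda=e^{\lambda r^2/2}\,\Box\,e^{-\lambda r^2/2}=L_1-2\lambda L_2,\qquad L_1=\Box+\lambda^2r^2,\quad L_2=r\partial_r+1 .$$
The operator $L_1$ is symmetric, $L_2$ is skew-symmetric, and $[L_1,L_2]=2\Delta-2\lambda^2r^2$. For $w\in C_c^\infty(X^\circ)$, expanding the square gives
$$\|\Box_\lambda w\|^2\ge\|L_1w\|^2+4\lambda G,\qquad 
G=\|\partial_rw\|^2+\|r^{-1}\partial_\theta w\|^2+\lambda^2\|rw\|^2 .$$
Next, $\|w\|^2=-\operatorname{Re}\langle\partial_rw,rw\rangle\le G/(2\lambda)$. Pairing $L_1w$ with $w$ gives
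$$\|\partial_tw\|^2\le\|L_1w\|\,\|w\|+G\le\lambda^{-1}\|L_1w\|^2+2G .$$
Together these yield
$$\lambda\big(\|w\|_{\mathcal H}^2+\lambda^2\|rw\|^2\big)\le\|\Box_\lambda w\|^2 .$$

For $r$ in a fixed bounded range, $\|e^{\lambda r^2/2}\Upsilon^*e^{-\lambda r^2/2}w\|^2\le C(\|w\|^2_{\mathcal H}+\lambda^2\|rw\|^2)$. This term is absorbed for large $\lambda$. Hence
$$\|e^{\lambda r^2/2}\phi\|\le\|e^{\lambda r^2/2}P^*\phi\|$$
for all $\phi\in C_c^\infty(X^\circ)$ supported in that range.

Take $\phi=\chi_\varepsilon(r)v$, where $\chi_\varepsilon$ vanishes near $0$ and equals $1$ for $r\ge\varepsilon$. Then $P^*\phi$ is supported in $r\le\varepsilon$, so the right side is $O(e^{\lambda\varepsilon^2/2})$. Letting $\lambda\to\infty$ gives $v=0$ for $r>\varepsilon$. Since $\varepsilon>0$ is arbitrary, $v=0$. ∎

### 4.3 Construction of the solution

**Step 1: a forward parametrix.** Choose $R$ with $K\subset\{r<R\}$. Choose $\kappa\in C_c^\infty((-\infty,0))$ with $\sum_{n\in\mathbb Z}\kappa(y+2\pi An)=1$. Let $\beta(y)$ be smooth, equal to $1$ for $y\le3R$ and to $0$ for $y\ge4R$.

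For $h\in H_b^{-\infty}$ on $X$ supported in $\{r\le R\}$, let $v_h$ be a solution of $Pv_h=\kappa h$ from Lemma 5. We use the linear choice when $h\in L^2$. Let $\Pi_*$ denote summation over deck transformations, and set
$$Eh=\Pi_*(\beta v_h),\qquad Fh=\Pi_*([P,\beta]v_h).$$
These sums are finite on each bounded $y$-interval, and
$$PEh=h+Fh. \tag{9}$$

Every ray, followed backward, reaches the region where $v_h=0$. So Theorem 1 shows that $v_h$ satisfies (ii) with $\kappa h$ in place of $f$. Similarly, a null bicharacteristic in $r>0$, followed backward, either reaches that region or belongs to $\mathcal F_O$. So Hörmander's theorem gives (i) for $v_h$.

Multiplication by $\kappa$ or $\beta$ does not enlarge wavefront sets, and deck transformations preserve the forward flow. Hence **$Eh$ satisfies (i) and (ii) with $h$ in place of $f$.**

By (6), a ray spends $y$-time at most $2R$ in $\{r\le R\}$. The source $\kappa h$ is supported in $\{r\le R,\ y<0\}$. Therefore (ii) also gives
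$$v_h\in H_b^\infty\quad\text{on }\ \Omega=\{r<R,\ y>2R\}\subset Y. \tag{10}$$
In particular, $Fh\in H_b^\infty$ on $\{r<R\}$.

**Step 2: the error is compact.** Let $\omega\in C_c^\infty(X)$ equal $1$ near $K$ and be supported in $\{r<R\}$. We claim that
$$\mathsf Ch=\omega F(\omega h)$$
is a compact operator on $L^2(X)$.

Let $\omega'\in C_c^\infty(\Omega)$ equal $1$ near the compact set $\Pi^{-1}(\operatorname{supp}\omega)\cap\{3R\le y\le4R\}$. Put $z=\omega'v_{\omega h}$. Then $\|\mathsf Ch\|\le C\|z\|_{H_b^1}$. By Lemma 5, (10) and the closed graph theorem, $h\mapsto z$ is bounded into $H_b^2$.

The identity $\int|w|^2dr=-2\operatorname{Re}\int \bar w\,\partial_rw\;r\,dr$ for test functions gives $\|r^{-1/2}w\|\le\|w\|_{\mathcal H}$. With Lemma 5, this yields
$$\|z\|_{L^2(r<\varepsilon)}\le C\varepsilon^{1/2}\|h\| .$$
Rellich's lemma on $\{r\ge\varepsilon\}$ now shows that $h\mapsto z$ is compact into $L^2$. Since $\|z\|^2_{H_b^1}\le\|z\|\,\|z\|_{H_b^2}$, it is compact into $H_b^1$. This proves the claim.

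**Step 3: removing the error.** The subspace
$$\mathcal D=P\,C_c^\infty(X^\circ)+C_c^\infty(X^\circ\setminus K)$$
is dense in $L^2(X)$. Indeed, a function orthogonal to it is supported in $K$ and annihilated by $P^*$, so it vanishes by Lemma 6.

By Step 2, $\operatorname{Ran}(1+\mathsf C)$ is closed and has finite codimension. The image of $\mathcal D$ in the finite-dimensional quotient is dense, so it is the whole quotient. We can therefore write
$$-\omega Ff=h+\mathsf Ch+P\phi+\phi',$$
with $h\in L^2(X)$, $\phi\in C_c^\infty(X^\circ)$ and $\phi'\in C_c^\infty(X^\circ\setminus K)$. By (10), every term other than $h$ lies in $H_b^\infty$. Hence $h\in H_b^\infty$ too. Set
$$u=Ef+E(\omega h)+\phi .$$
By (9), on $K^\circ$ we have
$$Pu=f+\omega Ff+h+\mathsf Ch+P\phi=f .$$

By Step 1 and (5), all the wavefront sets of $E(\omega h)+\phi$ are empty. So $u$ inherits (i) and (ii) from $Ef$. Finally, $W_m=\varnothing$ by (5), so (ii) gives $u\in H_{\mathcal H}^m\subset H_b^{m+1}$. ∎

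## 5. Proof of uniqueness

We prove (iii). Let $w=u-u'$, so that $Pw=0$ on $K^\circ$. Suppose $\rho\in\mathrm{WF}(w)\setminus\mathcal F_O$. Then $\rho$ is characteristic. Its backward bicharacteristic never meets $r=0$, so it has a first exit point from $K^\circ$. By Hörmander's theorem, it stays in $\mathrm{WF}(w)$ until then.

A short final arc before this exit lies outside $\operatorname{supp}f$ and outside $\mathcal F_O$. By (i) for $u$ and $u'$, that arc lies in $\Phi_+(\mathrm{WF}(f)\cap\Sigma)$. So the backward bicharacteristic meets $\mathrm{WF}(f)$ beyond the exit point. This says that $\rho$ lies on a re-entering arc.

Now let $K=\{|t|+2r\le C\}$. Along a null bicharacteristic with $\ell\neq0$, the quantity $\mu=dr/dy$ increases from $-1$ to $1$, and $1-\mu^2=\ell^2/r^2$. Hence
$$\frac d{dy}(2r\pm t)=2\mu\pm\Big(1-\frac A\ell(1-\mu^2)\Big).$$
This quadratic in $\mu$ is negative at $\mu=-1$ and positive at $\mu=1$, so it changes sign exactly once between them. If $\ell=0$, then $2r\pm t$ is monotone on each half of the ray.

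Thus each of the sets $\{2r\pm t<C\}$ meets every null bicharacteristic of $X^\circ$ in an interval. The same is true of their intersection $K^\circ$, so there is no re-entry. This completes the proof of Theorem 2. ∎

**Uniqueness over the string.** Over $r=0$ we have $\Sigma\subset\mathcal F_O$, so the b-version of uniqueness in [MW, §9] only asks for regularity off $\Sigma$. Suppose $u'$ has finite b-Sobolev order on $K^\circ$, and localize $w$ near a noncharacteristic point. Ellipticity of $r^2P$ shows that $w$ is microlocally in $H_b^\infty$ there. For $B$ elliptic at the point and localized near it, now also in $\theta$, we get
$$Br^2\Box w=-Br^2\Upsilon w\in r^2H_b^\infty\subset\bigcap_sH^s_{\mathcal H}.$$
As in Theorem 1(a), this is the required regularity relative to $\mathcal H$.

**Why $K$ must be enlarged.** The inclusion $\mathrm{WF}(u-u')\subset\mathcal F_O$ is false for some compact sets. Take $\Upsilon=0$, and let $K$ consist of two small disjoint balls in one Minkowski chart of $X^\circ$. Let $f=\delta_p$, with $p$ inside the first ball, and let the interior of the second ball meet the forward light cone of $p$. On the second ball, add to $u$ the Minkowski retarded fundamental solution with pole $p$. This preserves the equation and (i), but the difference is singular outside $\mathcal F_O$.
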